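\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\us}{\underline{s}}

\title[Syzygies over a finite field]{Syzygies on Tutte polynomials and $\cG$-invariants of matroids over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kung proved that the Tutte polynomials of rank-$r$ matroids on $n$ elements span a space of dimension $r(n-r)+1$. He asked for the dimensions spanned by Tutte polynomials and by $\cG$-invariants in smaller classes of matroids. We determine both dimensions, for all $q$, $n$ and $r$, for simple matroids representable over $\GF(q)$. More generally, we allow prescribed bounds on the number of loops and on the size of a parallel class; Kung's number is the case in which the bounds are large. For Tutte polynomials we find all the linear relations on the coefficients, and a basis over the integers. For $\cG$-invariants of simple matroids, the dimensions obey Pascal's rule until half of the projective geometry is filled, and the rest follow by reflection. We also find the span of the Tutte polynomials of simple graphic matroids when $n \leq \binom{r-1}{2}+2$. Its dimension is expressed by Tur\'an numbers.
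\end{abstract}

\maketitle

\section{Two invariants on a class of matroids}

Let $M$ be an $(n,r)$-matroid, that is, a matroid of rank $r$ with $n$ elements. The {\em rank sequence} of a word $e_1e_2\ldots e_L$ in the elements of $M$ is the bit sequence whose $i$th bit is $\rk\{e_1,\ldots,e_i\}-\rk\{e_1,\ldots,e_{i-1}\}$. Take one formal symbol $[\us]$ for each bit sequence $\us$. Derksen's {\em $\cG$-invariant} \cite{Derksen} is
\[
\cG(M)=\sum_{\pi}[\us(\pi)],
\]
where $\us(\pi)$ is the rank sequence of $\pi$ and $\pi$ runs over the $n!$ orderings of the elements. It is the universal valuative invariant \cite{DerksenFink}. Among its specializations is the {\em Tutte polynomial}
\begin{equation}\label{tutte}
T(M)=\sum_{h=0}^{r}\sum_{i\geq h}\rho_{hi}\,(x-1)^{r-h}(y-1)^{i-h},
\end{equation}
where $\rho_{hi}$ is the number of subsets of rank $h$ and size $i$. For a class $\cC$ of matroids, let $\cG(\cC;n,r)$ and $\cT(\cC;n,r)$ be the rational vector spaces spanned by the $\cG$-invariants and by the Tutte polynomials of the $(n,r)$-matroids in $\cC$. Standard facts about matroids can be found in \cite{ox}.

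For the class of all matroids, Kung \cite{Kung} proved that these spaces have dimensions $\binom{n}{r}$ and $r(n-r)+1$, and he gave bases coming from freedom matroids. For simple matroids he found that the second dimension is $(r-2)(n-r)+1$. In Section 9 of his paper he asked about classes that do not contain all freedom matroids, naming the binary and the graphic matroids. Ferroni and Schr\"oter \cite{FS} answered the question on Tutte polynomials for these two classes: graphic freedom matroids give an integral basis, so the dimension is still $r(n-r)+1$. Their basis uses loops and large parallel classes. Once these are restricted, as they are for simple matroids, the field matters and new linear relations, or syzygies, appear. Our aim is to find out exactly how many there are.

Fix a prime power $q$ and integers $\lambda\geq0$ and $\mu\geq1$, with the convention that $\lambda=0$ if $\mu=1$. Let $\cR=\cR(q,\lambda,\mu)$ be the class of $\GF(q)$-representable matroids having at most $\lambda$ loops and at most $\mu$ elements in each parallel class. Thus $\cR(q,0,1)$ is the class of simple $\GF(q)$-representable matroids. The largest size of a rank-$k$ matroid in $\cR$ is
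\[
\theta_k=\lambda+\mu\,\frac{q^k-1}{q-1}.
\]
Write $a_+=\max\{a,0\}$. We shall prove (Theorem \ref{mainT}) that, whenever $1\leq r\leq n\leq\theta_r$,
\begin{equation}\label{dimT}
\dim\cT(\cR;n,r)=1+\sum_{k=0}^{r-1}\min\{n-r,\ \theta_k-k,\ \theta_r-n-k,\ \theta_r-\theta_k-r\}_+ .
\end{equation}
When $\lambda,\mu\geq n$, each minimum is $n-r$ and we recover $r(n-r)+1$. Letting $q$ grow with $\lambda=0$ and $\mu=1$, we recover Kung's number for simple matroids. We shall also find $\dim\cG(\cR;n,r)$ for all $n$ and $r$, through a three-term recursion for its generating function (Theorem \ref{mainG}).

In Section \ref{intersection}, we write down the relations forced by the sizes of flats. In Section \ref{cubes}, we give a criterion for these to be the only relations, and in Section \ref{projective} we verify it over $\GF(q)$. Sections \ref{pascal} and \ref{complements} deal with $\cG$-invariants. In Section \ref{graphs}, we apply the criterion to simple graphs; there our answer does not cover the densest graphs. We end with the cases left open and a numerical example.

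\section{Intersection numbers}\label{intersection}

Let $\Omega$ be a matroid of rank $r\geq1$ with $N$ elements. Assume that for $h\leq k$, the number $c(h,k)$ of rank-$k$ flats containing a given rank-$h$ flat depends only on $h$ and $k$. Let $\cC$ be the class of matroids isomorphic to restrictions of $\Omega$, and fix $n$ with $r\leq n\leq N$. We identify a subset $S$ of $\Omega$ with the restriction $\Omega|S$, so that the $(n,r)$-matroids in $\cC$ are the spanning $n$-sets.

We need two examples. The first is the matroid $\Omega_r$ obtained from the projective geometry $\mathrm{PG}(r-1,q)$ by replacing each point with $\mu$ parallel elements and adding $\lambda$ loops. Its flats correspond to the subspaces of $\GF(q)^r$, and its restrictions are the matroids in $\cR$ of rank at most $r$. The second is the cycle matroid of the complete graph $K_{r+1}$. Its spanning sets give all the simple graphic matroids of rank $r$.

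Any polynomial $P$ of degree at most $r$ in $x$ can be written uniquely in the form \eqref{tutte}. Using its coefficients $\rho_{hi}$, define
\[
\varepsilon(P)=\rho_{00},\qquad R_h(P)=\sum_{i\geq h}\rho_{hi}(z-1)^i,\qquad
B_k(P)=\sum_{h=0}^{k}c(h,k)R_h(P),
\]
and let $b_{kj}(P)$ be the coefficient of $z^j$ in $B_k(P)$. All of these are linear in $P$. If $P$ has integer coefficients, then $\varepsilon(P)$ and the $b_{kj}(P)$ are integers. If $S$ is a spanning $n$-set, then $\varepsilon(T(S))=1$ and
\begin{equation}\label{flats}
B_k(T(S))=\sum_{F:\ \rk(F)=k}\ \sum_{A\subseteq S\cap F}(z-1)^{|A|}=\sum_{F:\ \rk(F)=k}z^{|S\cap F|},
\end{equation}
where $F$ runs over flats of $\Omega$. So $b_{kj}$ counts the rank-$k$ flats meeting $S$ in $j$ elements. This connection between intersection numbers and the Tutte polynomial is due to Brylawski \cite{Intersection}.

Let $\eta_k$ and $\theta_k$ be the least and greatest sizes of a rank-$k$ flat of $\Omega$. (For $\Omega_r$, both equal the number $\theta_k$ defined earlier.) A spanning set has at least $r-k$ elements outside a rank-$k$ flat $F$. Hence $l_k\leq|S\cap F|\leq u_k$, where
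\[
l_k=(n-N+\eta_k)_+,\qquad u_k=\min\{\theta_k,\ n-r+k\}.
\]
It follows that every $P$ in $\cT(\cC;n,r)$ satisfies
\begin{gather}
R_0(P)+R_1(P)+\cdots+R_r(P)=\varepsilon(P)z^n,\label{rel1}\\
b_{kj}(P)=0\quad\text{if $0\leq k<r$ and $j\notin[l_k,u_k]$.}\label{rel2}
\end{gather}
Relation \eqref{rel1} is the evaluation on the hyperbola $(x-1)(y-1)=1$ which lies behind Brylawski's identities \cite{Brylawski}. Put
\[
J_k=\{j\in\mathbb{Z}:\ l_k\leq j\leq u_k-k-1\}.
\]
We call $\varepsilon(P)$ and the numbers $b_{kj}(P)$, for $0\leq k<r$ and $j\in J_k$, the {\em coordinates} of $P$.

\begin{lemma}\label{coordinates}
Let $P$ satisfy \eqref{rel1} and \eqref{rel2}, and let $0\leq k\leq r$. Suppose that $\varepsilon(P)=0$ and that $b_{hj}(P)=0$ whenever $h<k$ and $j\in J_h$. Then $R_h(P)=0$ for $h<k$, and $(z-1)^{k+1}$ divides $B_k(P)$. Moreover, a solution of \eqref{rel1} and \eqref{rel2} is determined by its coordinates, and so
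\begin{equation}\label{upper}
\dim\cT(\cC;n,r)\leq1+\sum_{k=0}^{r-1}|J_k|.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$. If $R_h=0$ for $h<k$, then $B_k=R_k=-\sum_{h>k}R_h$ by \eqref{rel1}, and this is divisible by $(z-1)^{k+1}$. Suppose in addition that $k<r$ and $b_{kj}=0$ for $j\in J_k$. By \eqref{rel2}, all the exponents in $B_k$ lie between $u_k-k$ and $u_k$. So $B_k$ is a power of $z$ times a polynomial of degree at most $k$. Being divisible by $(z-1)^{k+1}$, it is zero, and $R_k=0$. This completes the induction. If all the coordinates vanish, then $R_0=\cdots=R_{r-1}=0$, and $R_r=0$ by \eqref{rel1}.
\end{proof}

\section{Bases built from cubes}\label{cubes}

A {\em pairing} in $\Omega$ is a non-empty set $A$ together with an injection $a\mapsto a'$ from $A$ into $\Omega\setminus A$. For $D\subseteq A$, we write $D'$ for the image of $D$ and call
\[
A_D=(A\setminus D)\cup D'
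\]
a {\em transversal}. A flat {\em splits} the pairing if it contains exactly one of $a$ and $a'$ for every $a\in A$. The pairing {\em isolates} a rank-$k$ flat $F$ if $F$ contains $A$, $F$ is disjoint from $A'$, and no other flat of rank at most $k$ splits the pairing.

A {\em $(k,j)$-cube} consists of a pairing which isolates a rank-$k$ flat $F$, and a set $X$ disjoint from $A\cup A'$, such that $|X\cap F|=j$ and all the sets $X\cup A_D$ are spanning $n$-sets. Its {\em alternating sum} is
\[
Q=\sum_{D\subseteq A}(-1)^{|D|}\,T(X\cup A_D).
\]
Signed sums of sets of this shape are familiar as null designs \cite{GJ}. They play a part similar to that of the four-term combinations in \cite{Kung}.

\begin{lemma}\label{cube}
The alternating sum $Q$ of a $(k,j)$-cube satisfies $\varepsilon(Q)=0$, $B_h(Q)=0$ for $h<k$, and $B_k(Q)=z^j(z-1)^{|A|}$.
\end{lemma}

\begin{proof}
Since $A$ is non-empty, $\varepsilon(Q)=0$. By \eqref{flats},
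\[
B_h(Q)=\sum_{H:\ \rk(H)=h}z^{|X\cap H|}\prod_{a\in A}\left(z^{|\{a\}\cap H|}-z^{|\{a'\}\cap H|}\right).
\]
The product vanishes unless the flat $H$ splits the pairing. When $h\leq k$, this leaves only $H=F$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that there is a $(k,j)$-cube, with alternating sum $Q_{kj}$, for every $k<r$ and $j\in J_k$. Let $S_0$ be any spanning $n$-set. Then the following hold.

\noindent
{\rm (a)} $\cT(\cC;n,r)$ is the space of solutions of \eqref{rel1} and \eqref{rel2}, and equality holds in \eqref{upper}.

\noindent
{\rm (b)} $T(S_0)$ and the polynomials $Q_{kj}$ form a basis of $\cT(\cC;n,r)$ over $\mathbb{Q}$, and a basis of $\cT(\cC;n,r)\cap\mathbb{Z}[x,y]$ over $\mathbb{Z}$.
\end{prop}

\begin{proof}
List the coordinates with $\varepsilon$ first and the $b_{kj}$ following in lexicographic order. List $T(S_0)$ and the $Q_{kj}$ in the same way. By Lemma \ref{cube}, the matrix of coordinates of these polynomials is triangular with diagonal entries $\pm1$. Hence every rational (respectively, integer) vector of coordinates belongs to a unique rational (respectively, integer) combination of them. By Lemma \ref{coordinates}, a solution of \eqref{rel1} and \eqref{rel2} equals the combination having the same coordinates.
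\end{proof}

Part (b) says that the Tutte polynomials span a saturated lattice. In particular, the dimension is unchanged if the coefficients are reduced modulo any prime.

\section{Tutte polynomials over a finite field}\label{projective}

From here to the end of Section \ref{complements}, $\Omega$ is $\Omega_r$, and we represent its elements by vectors in $\GF(q)^r$. Both of our theorems on $\cR$ rest on the next lemma.

\begin{lemma}\label{ears}
Let $A$ be a non-empty subset of $\Omega_r$ of rank $k<r$. Suppose that $A$ has no isthmus and $|A|\leq\mu q^k$. Let $F^+$ be a flat of rank $k+1$ containing $F=\cl(A)$. Then there is a pairing on $A$, with $A'\subseteq F^+\setminus F$, in which every transversal other than $A$ spans $F^+$. In particular, this pairing isolates $F$.
\end{lemma}

\begin{proof}
Let $W$ and $W\oplus\langle e\rangle$ be the subspaces corresponding to $F$ and $F^+$. The set $F^+\setminus F$ consists of $\mu$ elements parallel to $w+e$ for each $w\in W$. We shall construct a function $p:A\to W$, taking no value more than $\mu$ times, with the following property.
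\begin{itemize}
\item[$(*)$] For every non-zero linear form $\xi$ on $W$, the function $\xi\circ p$ is not constant on $\{a\in A:\xi(a)\neq0\}$.
\end{itemize}
Given $p$, choose distinct elements $a'$ with $a'$ parallel to $p(a)+e$. Suppose that a transversal $A_D$, with $D\neq\emptyset$, does not span $F^+$. Then some non-zero linear form $\xi$ on $W\oplus\langle e\rangle$ vanishes on it. Since $\xi$ vanishes on a vector $p(a)+e$, its restriction to $W$ is non-zero. Every $a\in A$ with $\xi(a)\neq0$ lies in $D$, and so satisfies $\xi(p(a))=-\xi(e)$. This contradicts $(*)$. The last assertion follows because a flat which splits the pairing contains a transversal.

We construct $p$ along an ear decomposition of $A$. We build subspaces $0=W_0\subset W_1\subset\cdots$, ending at $W$, each spanned by elements of $A$. Suppose that $W_{i-1}\neq W$, and that so far $p$ has been defined only on non-loops lying in $W_{i-1}$, with values in $W_{i-1}$. A contraction of a matroid without isthmuses has no isthmus. Hence there are elements $a_1,\ldots,a_s$ of $A$, with $s\geq2$, which form a circuit modulo $W_{i-1}$. Rescale their vectors so that $a_1+\cdots+a_s\in W_{i-1}$, and put $W_i=W_{i-1}+\langle a_1,\ldots,a_s\rangle$. Set
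\[
p(a_j)=a_1+\cdots+a_j\qquad(1\leq j<s).
\]
These vectors are distinct and lie in $W_i\setminus W_{i-1}$, so they have not been used before. Let $p(a_s)$ be a vector in $W_{i-1}$ which has been used fewer than $\mu$ times. There is such a vector, since $\Omega_r$ has fewer than $\mu|W_{i-1}|$ non-loops in $W_{i-1}$. When we reach $W$, we extend $p$ to the rest of $A$, using no value more than $\mu$ times. This is possible since $|A|\leq\mu|W|$.

To check $(*)$, take the least $i$ such that $\xi$ is non-zero on $W_i$, and let $a_1,\ldots,a_s$ be the circuit used at that step. The values $\xi(a_j)$ sum to zero and are not all zero. Let $j$ and $j'$ be the first and last indices at which they are non-zero. Then $j<j'$ and $\xi(p(a_j))=\xi(a_j)\neq0$. On the other hand $\xi(p(a_{j'}))=0$, whether $j'<s$ or $j'=s$.
\end{proof}

\begin{thm}\label{mainT}
Let $1\leq r\leq n\leq\theta_r$. Then conclusions {\rm (a)} and {\rm (b)} of Proposition \ref{criterion} hold for $\cT(\cR;n,r)$, and the dimension of this space is given by \eqref{dimT}. In particular, the Tutte polynomials of the simple $\GF(q)$-representable $(n,r)$-matroids span a space of dimension
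\[
1+\sum_{k=2}^{r-1}\min\left\{n-r,\ \ \frac{q^k-1}{q-1}-k,\ \ \frac{q^r-1}{q-1}-n-k\right\}_+ .
\]
\end{thm}

\begin{proof}
Here $N=\theta_r$ and $\eta_k=\theta_k$, so $|J_k|=(u_k-l_k-k)_+$ is the $k$th summand in \eqref{dimT}. Let $k<r$ and $j\in J_k$. Then $j\geq0$ and
\begin{equation}\label{range}
j\leq\theta_k-k-1,\qquad r-k\ \leq\ n-k-1-j\ \leq\ \theta_r-\theta_k-k-1.
\end{equation}
We must find a $(k,j)$-cube.

If $k\leq1$, then $\theta_k>k$ and our convention give $\mu\geq2$, and also $\lambda\geq1$ when $k=0$. So for every $k$ under consideration, $\Omega_r$ has a circuit $A$ of rank $k$. Since $|A|=k+1\leq2^k\leq\mu q^k$, Lemma \ref{ears} gives a pairing on $A$ which isolates $F=\cl(A)$, and the closure of every transversal contains $F$.

Every cocircuit of $\Omega_r$ has $\mu q^{r-1}$ elements. This number exceeds $k+1$: we have $k+1\leq2^k$, the inequality is strict when $k\geq2$, and $\mu\geq2$ when $k\leq1$. Hence $\Omega_r\setminus A'$ is spanning, and there is a set $Y$ of $r-k$ elements outside $F\cup A'$ such that $F\cup Y$ is spanning. By \eqref{range}, we can choose $X$ to consist of $j$ elements of $F\setminus A$ and $n-k-1-j$ elements outside $F\cup A'$, the latter including $Y$. This gives the cube, and Proposition \ref{criterion} applies.

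For simple matroids, the summands with $k\leq1$ vanish. Also $\theta_{k+1}\geq2\theta_k+1$ gives $\theta_r-\theta_k-r\geq\theta_k-k$, so the fourth entry of the minimum may be dropped.
\end{proof}

\section{Pascal's rule for $\cG$-invariants}\label{pascal}

In this section $\lambda=0$, $r\geq1$ and $N=\theta_r$. For a rational-valued function $\psi$ on the $(n-1)$-subsets of $\Omega_r$, define a function $U\psi$ on the $n$-subsets by
\[
(U\psi)(S)=\sum_{a\in S}\psi(S\setminus a).
\]
We use the theorem of Gottlieb \cite{Gottlieb} and Kantor \cite{Kantor} on inclusion matrices: {\em if $1\leq n\leq(N+1)/2$, then $U$ is injective.} We need a version in which $U\psi$ is known only on spanning sets. Call $\psi$ {\em invariant} if $\psi(B)$ depends only on the isomorphism class of the matroid $B$.

\begin{lemma}\label{key}
Let $1\leq n\leq(N+1)/2$ and let $\psi$ be invariant. If $U\psi$ vanishes on all spanning $n$-sets, then $\psi$ vanishes on all $(n-1)$-sets of rank $r$ or $r-1$.
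\end{lemma}

\begin{proof}
Neither the hypothesis nor the conclusion involves the values of $\psi$ on sets of rank at most $r-2$. We redefine these values, in order of decreasing rank. Let $B$ be an $(n-1)$-set of rank $k\leq r-2$, and let $A=B\cup a$, where $a\notin\cl(B)$. The matroid $A$ is the direct sum of $B$ and an isthmus. Deleting any isthmus from $A$ gives a matroid isomorphic to $B$. Deleting any other element gives a set of rank $k+1$, on which $\psi$ is already fixed. So there is a unique value of $\psi$ on the isomorphism class of $B$ which makes $(U\psi)(A)=0$. With these choices, $\psi$ is still invariant, and $U\psi$ vanishes on every $n$-set which is spanning or has an isthmus.

Suppose that $U\psi\neq0$. Choose an $n$-set $A$ of largest rank $k$ with $(U\psi)(A)\neq0$. Then $k<r$, the set $A$ has no isthmus, and $|A|\leq\theta_k<\mu q^k$. Take the pairing given by Lemma \ref{ears}. All its transversals other than $A$ have rank $k+1$, so
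\[
\sum_{D\subseteq A}(-1)^{|D|}(U\psi)(A_D)=(U\psi)(A)\neq0.
\]
However, an $(n-1)$-subset of a transversal lies in exactly two transversals, and these have opposite signs. So the sum on the left is zero, a contradiction. Hence $U\psi=0$, and $\psi=0$ by the theorem of Gottlieb and Kantor.
\end{proof}

If $V$ is a space of linear combinations of symbols, let $V0$ and $V1$ be the spaces obtained by appending $0$ or $1$ to every bit sequence. We use the same notation for a single vector. Put $\gamma(n,r)=\dim\cG(\cR;n,r)$.

\begin{thm}\label{pascalrule}
Let $\lambda=0$, $r\geq1$ and $1\leq n\leq(\theta_r+1)/2$. Then
\[
\cG(\cR;n,r)=\cG(\cR;n-1,r)\,0\ \oplus\ \cG(\cR;n-1,r-1)\,1.
\]
In particular, $\gamma(n,r)=\gamma(n-1,r)+\gamma(n-1,r-1)$.
\end{thm}

\begin{proof}
Sorting the orderings of a spanning $n$-set $S$ by their last element, we obtain
\begin{equation}\label{deck}
\cG(S)=\sum_{a\text{ not an isthmus}}\cG(S\setminus a)\,0\ +\sum_{a\text{ an isthmus}}\cG(S\setminus a)\,1.
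\end{equation}
(For reconstruction of the $\cG$-invariant from decks in general, see \cite{BK}.) So the left side in the theorem is contained in the right side. Let $\varphi$ be a linear form on the right side which vanishes on the left side. For an $(n-1)$-set $B$, let $\psi(B)$ be $\varphi(\cG(B)0)$ if $B$ has rank $r$, $\varphi(\cG(B)1)$ if $B$ has rank $r-1$, and $0$ otherwise. Then $\psi$ is invariant. By \eqref{deck}, $(U\psi)(S)=\varphi(\cG(S))=0$ for every spanning $n$-set $S$. Lemma \ref{key} gives $\psi=0$, and hence $\varphi=0$.
\end{proof}

\section{Complements}\label{complements}

To get past the halfway point, we collect all ranks up to $r$. Define
\[
w_r(t)=\sum_{n\geq0}w_{r,n}t^n,\qquad w_{r,n}=\sum_{k=0}^{r}\gamma(n,k).
\]
The $\cG$-invariants of matroids of different ranks involve different symbols. So $w_{r,n}$ is the dimension of the span of the $\cG$-invariants of all the $n$-subsets of $\Omega_r$. The next lemma is an analogue of a known fact about Tutte polynomials of complements in a projective geometry (see \cite{Intersection}).

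\begin{lemma}\label{reflection}
For $0\leq n\leq\theta_r$, we have $w_{r,n}=w_{r,\theta_r-n}$.
\end{lemma}

\begin{proof}
Let $\us$ be a bit sequence of any length $L$, and let $S\subseteq\Omega_r$. Let $f_{\us}(S)$ be the number of words in the elements of $S$ with rank sequence $\us$, and let $g_{\us}(S)$ be the number of these which have no repeated letter. Let $V_n$ be the space of functions on $n$-sets spanned by the $g_{\us}$ with $L=n$. These are the coefficients of the $\cG$-invariant, so $\dim V_n=w_{r,n}$.

The space $V_n$ contains $g_{\us}$ for every $L$. Indeed, $g_{\us}=0$ if $L>n$, and if $L<n$, then $(n-L)!\,g_{\us}$ is the sum of the $g_{\us'}$ over all extensions $\us'$ of $\us$ to length $n$. A letter which has occurred earlier in a word contributes a $0$ to the rank sequence. Sorting words by their pattern of repeated letters, we see that $f_{\us}-g_{\us}$ is a linear combination of functions $g_{\us'}$ with $\us'$ shorter than $\us$. Hence $V_n$ is also the span of all the $f_{\us}$.

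By inclusion-exclusion,
\[
f_{\us}(\Omega_r\setminus S)=\sum_{I\subseteq\{1,\ldots,L\}}(-1)^{|I|}f_{\us,I}(S),
\]
where $f_{\us,I}(S)$ counts the words in $\Omega_r$ with rank sequence $\us$ whose letters in the positions $I$ belong to $S$. Fix the subword $u$ in the positions $I$. The span of an initial segment of the whole word is the sum of the span of an initial segment of $u$ and the span of the other letters in that segment. So the number of ways to fill the other positions depends only on the chain of subspaces spanned by the initial segments of $u$. The group $\mathrm{GL}(r,q)$ acts on $\Omega_r$, and it is transitive on chains of subspaces with given dimensions. Hence this number depends only on the rank sequence of $u$.

It follows that $f_{\us,I}$ is a linear combination of functions $f_{\us'}$. Thus taking complements embeds $V_{\theta_r-n}$ in $V_n$. The lemma follows by symmetry.
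\end{proof}

Write $\langle a\rangle=1+t+\cdots+t^{a-1}$ and $d_k=\theta_k-\theta_{k-1}=\mu q^{k-1}$.

\begin{thm}\label{mainG}
For every class $\cR=\cR(q,\lambda,\mu)$, we have $w_0=\langle\lambda+1\rangle$, $w_1=\langle\lambda+1\rangle\langle\mu+1\rangle$, and
\begin{equation}\label{recursion}
w_r=\langle d_r+1\rangle\,w_{r-1}-t\,\langle d_r+d_{r-1}-1\rangle\,w_{r-2}\qquad(r\geq2).
\end{equation}
For $r\geq1$, $\dim\cG(\cR;n,r)$ is the coefficient of $t^n$ in $w_r-w_{r-1}$.
\end{thm}

\begin{proof}
Suppose first that $\lambda=0$. The values of $w_0$ and $w_1$ are clear. Let $r\geq2$ and put $p=w_{r-1}-tw_{r-2}$. Theorem \ref{pascalrule} says that
\[
w_{r,n}-w_{r,n-1}=w_{r-1,n}-w_{r-2,n-1}\qquad\text{for }1\leq n\leq(\theta_r+1)/2.
\]
So $(1-t)w_r$ and $p$ agree in all degrees up to $(\theta_r+1)/2$. The degree of $p$ is at most $\theta_{r-1}$, which is less than $(\theta_r+1)/2$. By Lemma \ref{reflection}, the coefficients of $t^n$ and $t^{\theta_r+1-n}$ in $(1-t)w_r$ are negatives of each other. Therefore
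\begin{align*}
(1-t)w_r&=p(t)-t^{\theta_r+1}p(1/t)\\
&=(1-t^{d_r+1})\,w_{r-1}-(t-t^{d_r+d_{r-1}})\,w_{r-2},
\end{align*}
where the second line uses Lemma \ref{reflection} for $w_{r-1}$ and $w_{r-2}$. This is \eqref{recursion}.

For general $\lambda$, a matroid in $\cR$ is the direct sum of a matroid $M$ in $\cR_0=\cR(q,0,\mu)$ and $i$ loops, where $0\leq i\leq\lambda$. Its $\cG$-invariant is obtained from $\cG(M)$ by a linear map: insert $i$ zeros in all possible ways and multiply by $i!$. These maps give a surjection
\[
\bigoplus_{i=0}^{\lambda}\cG(\cR_0;n-i,r)\longrightarrow\cG(\cR;n,r).
\]
It is injective. This is trivial for $r=0$. For $r\geq1$, every sequence occurring on the left begins with $1$. Given a non-zero element on the left, take the largest $i$ for which its $i$th component is non-zero. The terms of the image which begin with $i$ zeros are $i!$ times that component with $i$ zeros prefixed, so the image is non-zero. Thus allowing $\lambda$ loops multiplies each $w_r$ by $\langle\lambda+1\rangle$, and this preserves \eqref{recursion}.
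\end{proof}

When $\mu$ is large, Theorem \ref{pascalrule} gives the dimension $\binom{n-1}{r-1}$ for loopless matroids, and allowing loops then gives $\binom{n}{r}$. So the $\cG$-invariants of binary matroids span those of all matroids. We do not claim this limiting case as new, since it can also be derived from the known subdivisions of lattice path matroids into series-parallel matroids.

\section{Simple graphs}\label{graphs}

Let $\Omega$ be the cycle matroid of $K_v$, where $v=r+1$, and let $\mathcal{S}$ be the class of simple graphic matroids. Put $N=\binom{v}{2}$, and let $m=N-n$ be the number of missing edges. A flat of rank $k$ is the set of edges inside the blocks of a partition of the vertices into $\ell=v-k$ blocks. The largest such flat has $\binom{k+1}{2}$ edges. The smallest comes from a {\em balanced} partition, one whose block sizes differ by at most $1$. It has $N-\tau(v,\ell)$ edges, where $\tau(v,\ell)$ is the number of edges of the $\ell$-partite Tur\'an graph on $v$ vertices. Hence
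\begin{equation}\label{Jgraph}
|J_k|=\left(\min\left\{n-r,\binom{k}{2}\right\}-\big(n-\tau(r+1,r+1-k)\big)_+\right)_+,
\end{equation}
and $J_0$ and $J_1$ are empty.

Call a partition into blocks $C_1,\ldots,C_\ell$ {\em admissible} if $\ell\geq2$, $|C_1|\geq3$, no block $C_i$ with $i\geq3$ has size $2$, and $|C_2|\geq2$ when $\ell=2$.

\begin{lemma}\label{graphcube}
Let $F$ be the rank-$k$ flat of an admissible partition, and let $p$ be the number of blocks $C_i$ with $i\geq3$ which are not singletons. If $j\geq0$ and
\begin{equation}\label{graphrange}
|F|-m\ \leq\ j\ \leq\ \min\{|F|,\ n-\ell+1\}-(k+1+p),
\end{equation}
then there is a $(k,j)$-cube.
\end{lemma}

\begin{proof}
Write $C_1=\{z_1,\ldots,z_a\}$ and $C_2=\{x_1,\ldots,x_b\}$. Call $x_b$ and the singleton blocks $C_i$ with $i\geq3$ {\em sinks}. There are $\ell-1-p$ sinks and $k+1+p$ other vertices. For each vertex $u$ which is not a sink, we define two vertices $\alpha(u)$ and $\beta(u)$. Let $\alpha$ be the cycle $(z_1\,z_2\,\ldots\,z_a)$ on $C_1$, let $\alpha(x_i)=x_{i+1}$, and let $\alpha$ permute cyclically each non-singleton block $C_i$ with $i\geq3$. Let
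\[
\beta(z_a)=x_1,\qquad\beta(z_i)=x_b\ \ (i<a),\qquad\beta(u)=z_1\ \ (u\notin C_1).
\]
Let $A$ be the set of edges $u\alpha(u)$, and pair $u\alpha(u)$ with $u\beta(u)$. All these edges are distinct, $A$ spans $F$, and $A'$ is disjoint from $F$.

A transversal is given by choosing, at each vertex $u$ which is not a sink, an arrow to $\alpha(u)$ or to $\beta(u)$. Each of its connected components, on the full vertex set, contains either one sink or one directed cycle. No arrow enters a block $C_i$ with $i\geq3$ from outside, so a directed cycle meeting such a block is its $\alpha$-cycle. Any other directed cycle is either the $\alpha$-cycle on $C_1$ or has the form
\[
z_1\to\cdots\to z_a\to x_1\to\cdots\to x_i\to z_1.
\]
In both cases it contains $C_1$. So a transversal has at most $p+1$ directed cycles and at most $\ell$ components.

Suppose that a flat $H$ of rank at most $k$ splits the pairing. The transversal contained in $H$ has at least $\ell$ components. So it has $p+1$ directed cycles, and it spans $H$. In particular, it uses all the $\alpha$-cycles on blocks $C_i$ with $i\geq3$, and $C_1$ lies in a single block of $H$. Then $H$ contains every edge $z_i\alpha(z_i)$, and so it does not contain $z_ax_1$. Thus $x_1$ is not in the block of $H$ containing $C_1$. If $i<b$ and $x_i$ is not in that block, then $x_iz_1\notin H$, so $x_ix_{i+1}\in H$ and $x_{i+1}$ is not in that block either. By induction the transversal is $A$, and $H=F$. So the pairing isolates $F$.

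Put $y_1=z_a$ and $y_2=x_b$, and choose $y_i\in C_i$ for $i\geq3$. Every component of every transversal contains some $y_i$. Let $Y$ be the edge $y_1y_2$ if $\ell=2$, and the star on $y_1,\ldots,y_\ell$ with center $y_3$ if $\ell\geq3$. Its $\ell-1$ edges lie outside $F\cup A'$; when $\ell=2$, this uses $b\geq2$. The union of $Y$ with any transversal is connected. Finally, \eqref{graphrange} says that
\[
j\leq|F|-|A|,\qquad\ell-1\ \leq\ n-|A|-j\ \leq\ N-|F|-|A|.
\]
So we can let $X$ consist of $j$ edges of $F\setminus A$ and $n-|A|-j$ edges outside $F\cup A'$, the latter including $Y$.
\end{proof}

\begin{thm}\label{maingraph}
Let $1\leq r\leq n\leq\min\big\{\binom{r-1}{2}+2,\binom{r+1}{2}\big\}$. Then conclusions {\rm (a)} and {\rm (b)} of Proposition \ref{criterion} hold for $\cT(\mathcal{S};n,r)$. Its dimension is $1+\sum_{k=2}^{r-1}|J_k|$, with $|J_k|$ given by \eqref{Jgraph}.
\end{thm}

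\begin{proof}
The hypothesis gives $m\geq2v-5$. Let $j\in J_k$. Then $2\leq k\leq v-2$ and $n\geq v$, which forces $v\geq5$. We look for an admissible partition satisfying \eqref{graphrange}. Start with block sizes $(k,2)$ if $\ell=2$, and $(k+1,1,\ldots,1)$ if $\ell\geq3$. We change the partition step by step, and stop as soon as $|F|\leq m+j$.

Two facts hold as long as we have not stopped. First, the partition is not balanced, since $j\geq l_k\geq\eta_k-m$. Second, if $\ell\geq3$, then some block has size at least $5$, for otherwise $|F|\leq2k\leq2v-6<m$.

In the first stage, we move one vertex at a time from $C_1$ to $C_2$ while $|C_1|\geq|C_2|+2$. Each move preserves admissibility and lowers $|F|$ by $|C_1|-|C_2|-1$. If this stage ends before we stop, then $\ell\geq3$ and $4\leq|C_2|\leq|C_1|\leq(k+3)/2$.

In the second stage, let $s\geq5$ be the size of a largest block. If there is a singleton block, we move two vertices into it from a largest block, lowering $|F|$ by $2s-6$. If there is none, we move one vertex from a largest block to a smallest block, of size $s'\leq s-2$, lowering $|F|$ by $s-s'-1$. Throughout this stage, the non-singleton blocks have sizes between $3$ and $(k+3)/2$, so the partition stays admissible.

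Every move in either stage lowers $|F|$ by at least $1$ and at most $k-1$. So the process stops, at an admissible partition satisfying the left inequality in \eqref{graphrange}. It remains to check the right inequality.

Suppose that no move was made, so that $p=0$. If $\ell\geq3$, then $|F|=\binom{k+1}{2}$. If $\ell=2$, then $|F|=n+m-2(v-2)\geq n-1$. In both cases $\min\{|F|,n-\ell+1\}\geq u_k\geq j+k+1$, as required.

Otherwise, let $F^\circ$ be the flat before the last move, so that $|F^\circ|\geq m+j+1$. Then
\[
|F|-j\ \geq\ m+2-k\ \geq\ v-1
\]
and
\[
n-j\ \geq\ N-|F^\circ|+1\ \geq\ \binom{v}{2}-\binom{k+1}{2}+1\ \geq\ v+\ell-2.
\]
Since $k+1+p\leq k+\ell-1=v-1$, the right inequality in \eqref{graphrange} holds. Lemma \ref{graphcube} and Proposition \ref{criterion} now finish the proof.
\end{proof}

Theorem \ref{maingraph} requires $2v-5$ missing edges. The next result shows that this number cannot be lowered below $v-2$.

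\begin{prop}\label{dense}
If $r\geq5$ and $\binom{r}{2}+2\leq n<\binom{r+1}{2}$, then the inequality \eqref{upper} is strict for $\mathcal{S}$.
\end{prop}

\begin{proof}
Here $v\geq6$ and $1\leq m\leq v-3$. Put $k=v-2$. In a simple graph with $v$ vertices and $n$ edges, a cut with at least two vertices on each side has at least $2(v-2)-m\geq v-1$ edges. Hence the sum of $(v-1-|K|)_+$ over all cuts $K$ is $\sum_u(v-1-\deg u)=2m$. So every $P$ in $\cT(\mathcal{S};n,r)$ satisfies
\begin{equation}\label{extra}
\sum_j(j-n+v-1)_+\,b_{kj}(P)=2m\,\varepsilon(P).
\end{equation}
Let $Z=z^{n-2v+3}(z-1)^{v-1}$. Its exponents lie in $[l_k,u_k]$, since $m\geq1$, $n\geq2v-3$ and $\tau(v,2)\geq2v-3$.

If equality held in \eqref{upper}, the coordinates could be prescribed freely. We could then choose $P$ with $\varepsilon(P)=0$, with $b_{hj}(P)=0$ for $h<k$ and $j\in J_h$, and with $B_k(P)$ and $Z$ having the same coefficient of $z^j$ for $j\in J_k$. By Lemma \ref{coordinates}, $B_k(P)-Z$ is divisible by $(z-1)^{k+1}$. Its exponents lie between $u_k-k$ and $u_k$, so it is zero. But then \eqref{extra} reads $1=0$.
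\end{proof}

\section{Remaining cases}

For the classes $\cR(q,\lambda,\mu)$, both dimensions are now known for all $n$ and $r$. For simple graphic matroids, our results are incomplete in three ways. We do not know whether \eqref{upper} is an equality for the $r-2$ values of $n$ from $\binom{r-1}{2}+3$ to $\binom{r}{2}+1$. We have no formula for $\dim\cT(\mathcal{S};n,r)$ in the range of Proposition \ref{dense}. And we have not determined $\dim\cG(\mathcal{S};n,r)$. The method of Sections \ref{pascal} and \ref{complements} does not carry over directly, because a flat of $K_v$ can contain more than half of the edges, and the symmetric group is not transitive on the flats of a given rank.

\section{Appendix. Simple binary matroids of small rank}

Let $\cR=\cR(2,0,1)$. The smallest cube has $r=3$, $n=4$, $k=2$ and $j=0$. It pairs the points $100$, $010$, $110$ of the Fano plane with $101$, $111$, $001$, in that order, and has $X=\{011\}$. Its alternating sum is $xy-x-y$.

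In rank $4$, Theorems \ref{mainT} and \ref{mainG} give the same dimensions, namely
\[
1,\ 3,\ 4,\ 5,\ 6,\ 5,\ 4,\ 3,\ 2,\ 1,\ 1,\ 1\qquad(n=4,\ldots,15).
\]
So the Tutte polynomial determines the $\cG$-invariant linearly on this class. In rank $5$, the two dimensions differ:
\[
\begin{array}{c|cccccccccccccc}
n&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
\dim\cT&1&4&6&8&10&11&12&13&14&15&16&17&16&15\\
\dim\cG&1&4&8&13&19&24&28&31&33&34&35&36&35&34
\end{array}
\]
\[
\begin{array}{c|ccccccccccccc}
n&19&20&21&22&23&24&25&26&27&28&29&30&31\\ \hline
\dim\cT&14&13&12&11&10&9&7&5&3&2&1&1&1\\
\dim\cG&33&31&28&24&19&14&9&5&3&2&1&1&1
\end{array}
\]
Pascal's rule holds up to $n=16=(\theta_5+1)/2$ and fails at $n=17$. For comparison, the Tutte polynomials of all simple $(16,5)$-matroids span a space of dimension $34$, twice the dimension spanned by the binary ones.

\end{document}
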